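\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\BN}{\operatorname{BN}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cliff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

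\begin{document}
\title[Brill--Noether loci and K3 surfaces]{Brill--Noether loci of curves on K3 surfaces of arbitrary Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic curve, stable vector bundle, Brill--Noether locus, K3 surface, Mukai's program.}
\subjclass[2020]{Primary: 14H60; Secondary: 14J28, 14J42}

\begin{abstract}
In this paper, we answer a question of Feyzbakhsh on higher rank Brill--Noether loci of curves on K3 surfaces of arbitrary Picard number. In large genus these loci are hyperk\"ahler manifolds whenever the surface avoids finitely many explicit Noether--Lefschetz divisors, but not in general. As an application, we carry out Mukai's program for every ample Brill--Noether general curve of odd genus $g\ge11$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{m3}, Mukai proposed that a K3 surface should be recovered from a hyperplane section $C$ as a Fourier--Mukai partner of a Brill--Noether locus of vector bundles on $C$. This was done for a general surface and curve in genus $11$ by Mukai \cite{m2}, and in genus $g\equiv3\bmod4$, $g\ge11$, by Arbarello, Bruno and Sernesi \cite{abs}. Feyzbakhsh \cite{f1,f2} then treated all curves of genus $g\ge11$, $g\ne12$, which generate the Picard group. She also showed that moduli spaces of higher dimension arise as Brill--Noether loci in the same way (see \cite{f3} and the extension by Cheng, Li and Wu \cite{clw}). These later results all assume that the Picard number is $1$. Our aim is to remove this assumption.

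\medskip
We need some notation. Let $S$ be a complex projective K3 surface, $C\subset S$ a smooth ample curve of genus $g$ and $H$ its class. Fix coprime integers $0<k<r$ and put
$$s:=\left[\frac{k^2(g-1)+1}{r}\right],\qquad v:=(r,kH,s).$$
The Mukai vector $v$ has square $v^2=k^2H^2-2rs$, and $-2\le v^2\le2r-4$. Let $M$ be the moduli space of $H$-semistable sheaves on $S$ with Mukai vector $v$, and let
$$
\BN:=\left\{E\;\left|\begin{array}{c}E\mbox{ semistable on $C$ of rank $r$ and degree }k(2g-2)\\ h^0(E)\ge r+s\end{array}\right.\right\},
$$
with the usual determinantal scheme structure at stable points. The following is asked in the introduction of \cite{f3}.

\medskip
\noindent{\bf Question.} Let $S$ have arbitrary Picard number and let $g$ be large. Do the stable bundles in $\BN$ with determinant $K_C^k$ form a hyperk\"ahler variety?

\medskip
We assume throughout that
\begin{equation}\label{genus}
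g\ge6r^2,\quad\mbox{or}\quad r=2\mbox{ and }g\ge10.
\end{equation}
Our main result gives a positive answer under the condition
\begin{equation}\label{disc}
(D\cdot H)^2-D^2H^2>\max\{2,v^2+2\}\,H^2\quad\mbox{for all }D\in\Pic(S)\setminus\ZZ H.
\end{equation}

\medskip
\noindent{\bf Theorem \ref{main}.} {\em Suppose that \eqref{genus} and \eqref{disc} hold. Then every bundle in $\BN$ is stable, has determinant $K_C^k$ and has $h^0=r+s$. Moreover restriction to $C$ is an isomorphism $M\cong\BN$. In particular $\BN$ is a projective hyperk\"ahler manifold of dimension $v^2+2$ (a reduced point if $v^2=-2$).}

\medskip
The left side of \eqref{disc} is, up to sign, the discriminant of the lattice spanned by $H$ and $D$. The condition therefore excludes only finitely many Noether--Lefschetz divisors in the moduli space of primitively polarised K3 surfaces, and it imposes nothing on the choice of the smooth curve $C\in|H|$. For $v^2=0$ it follows from Brill--Noether generality of $C$, by which we mean that $h^0(L)h^1(L)\le g$ for every line bundle $L$ on $C$. This gives Mukai's program with no hypothesis on the Picard group.

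\medskip
\noindent{\bf Theorem \ref{program}.} {\em Suppose that $k=1$, that $r$ divides $g-1$ and that \eqref{genus} holds; for example, let $r=2$ and let $g\ge11$ be odd. If $C$ is Brill--Noether general, then $\BN$ is a smooth K3 surface, and $S$ can be reconstructed from $C$ as a twisted Fourier--Mukai partner of $\BN$. For $g\equiv3\bmod4$ it is enough that $\Cl(C)=\frac{g-1}2$.}

\medskip
Without a condition on the Picard lattice the answer to the question is negative, however large the genus.

\medskip
\noindent{\bf Theorem \ref{example}.} {\em Suppose that $k=1$, $r\ge4$, $g\ge2r^3$ and $g\equiv2\bmod r$. There is a K3 surface $S\subset\PP^g$ of Picard number $2$ such that, for every smooth hyperplane section $C$, all bundles in $\BN$ have $h^0=r+s$, and the stable ones with determinant $K_C$ form a non-empty locus which is not a hyperk\"ahler manifold. For $r\ge6$ this locus has components of different dimensions.}

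\medskip
The idea of bounding $h^0$ by means of a Harder--Narasimhan polygon in a tilted category is due to Feyzbakhsh \cite{f1}, following Bayer \cite{ba}; see also \cite{fl}. In Picard number $1$ the polygon is controlled by locating walls in the space of stability conditions. We control it instead by a single inequality for torsion-free sheaves, which is proved in section \ref{sheaves}. Section \ref{bound} contains the bound for $h^0$, and section \ref{proofs} the proofs of the three theorems. Some problems that remain are listed in section \ref{oq}.

\section{Some sheaves on a K3 surface}\label{sheaves}

Write
$$n=g-1,\quad \mu=\frac kr,\quad k'=r-k,\quad s'=s+(r-2k)n,\quad c=\frac{v^2}2.$$
If $N$ has Mukai vector $v$, then $N(-H)$ has Mukai vector $(r,-k'H,s')$. We have
\begin{equation}\label{c}
k^2n-rs=k'^2n-rs'=c,\qquad -1\le c\le r-2.
\end{equation}
Hence $rs\ge k^2(n-r+2)$ and likewise for $s'$, so \eqref{genus} gives
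\begin{equation}\label{slarge}
s,s'>r,\qquad s\ge k^2(r-1),\qquad s'\ge k'^2(r-1).
\end{equation}

For a sheaf or complex $Y$ on $S$ with Mukai vector $(\rho,D,t)$ we put
$$x(Y)=\frac{D\cdot H}{2n},\qquad e(Y)=\operatorname{ch}_2(Y)=t-\rho.$$
Thus $\chi(Y)=\rho+t$. The slope of a torsion-free sheaf means $x/\rho$. The \emph{slopes} of an arbitrary sheaf are those of the Harder--Narasimhan factors of its quotient by torsion. A torsion-free sheaf has a refinement of its Harder--Narasimhan filtration with torsion-free slope-stable quotients, which we call its \emph{stable factors}. If $Y$ is a simple sheaf, then Mukai's inequality $\chi(Y,Y)\le2$ (see \cite{m1}) reads
\begin{equation}\label{mukai}
\rho t\le\frac{D^2}2+1.
\end{equation}
In this notation \eqref{disc} says that
\begin{equation}\label{disc2}
\frac{D^2}2+1<nx^2-\max\{c,0\}\quad\mbox{for }D\notin\ZZ H.
\end{equation}

Now put
$$\kappa=\frac{s-r}k,\qquad\kappa'=\frac{s'-r}{k'},\qquad\lambda=\kappa+\kappa',$$
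and define two additive functions by
$$\alpha=e-\kappa x,\qquad\beta=e+\kappa'x=\alpha+\lambda x.$$
If $N$ has Mukai vector $v$, then
$$\alpha(N)=0,\qquad\beta(N)=\lambda k,\qquad\beta(N(-H))=0.$$
We regard sheaves on $C$ as sheaves on $S$. A bundle $F$ of rank $q$ on $C$ has $x(F)=q$ and $e(F)=\chi(F)$. Since $k\kappa-k'\kappa'=(2k-r)n$, we find that
\begin{equation}\label{curve}
\beta(F)\le\mu\lambda q\quad\Longleftrightarrow\quad\deg F\le2n\mu q.
\end{equation}

\begin{lem}\label{key}
Suppose that \eqref{disc} holds and let $G$ be a torsion-free sheaf on $S$.
\begin{itemize}
\item[(i)] If the slopes of $G$ lie in $(0,\mu]$ and $x(G)\le k$, then $\alpha(G)\le0$. Equality holds only if $G=0$ or $G$ is slope-stable with Mukai vector $v$.
\item[(ii)] If the slopes of $G$ lie in $[\mu-1,0]$ and $-x(G)\le k'$, then $\beta(G)\le0$.
\end{itemize}
\end{lem}

\begin{proof}
The hypotheses pass to the stable factors, so we may assume that $G$ is slope-stable, with Mukai vector $(\rho,D,t)$.

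\medskip
(i) We have $0<x\le k$ and $\rho\ge\frac{rx}k$, and
$$\alpha(G)=\left(t-\frac{sx}k\right)-\left(\rho-\frac{rx}k\right).$$
If $D\notin\ZZ H$, then \eqref{mukai}, \eqref{disc2} and \eqref{c} give
$$\rho t<\left(n-\frac c{k^2}\right)x^2=\frac{rs\,x^2}{k^2}\le\rho\,\frac{sx}k,$$
so $\alpha(G)<0$.

Suppose that $D=jH$, so that $1\le j=x\le k$. If $k\rho=jr$, then $j=k$ and $\rho=r$, because $k$ and $r$ are coprime. In this case \eqref{mukai} gives $t\le s$, which is the assertion. Otherwise $k\rho\ge jr+1$. By \eqref{slarge} we have $sj\ge k^2+cj^2$, and by \eqref{c} this is equivalent to $k^2(nj^2+1)\le sj(jr+1)$. Therefore
$$t\le\frac{nj^2+1}\rho\le\frac{k(nj^2+1)}{jr+1}\le\frac{sj}k,$$
and again $\alpha(G)<0$.

\medskip
(ii) If $x<0$, apply the same calculation to $(\rho,-D,t)$, with $k',s'$ in place of $k,s$. If $x=0$, then $D^2\le0$ by the Hodge index theorem. So $\rho t\le1$ and $\beta(G)=t-\rho\le0$.
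\end{proof}

\begin{cor}\label{moduli}
Suppose that \eqref{disc} holds. Then every slope-semistable sheaf $N$ with Mukai vector $v$ is slope-stable and locally free. The space $M$ is a projective hyperk\"ahler manifold of dimension $v^2+2$ (a point if $v^2=-2$).
\end{cor}

\begin{proof}
For the first statement apply Lemma \ref{key}(i) to $N$ and to $N^{\vee\vee}$. It follows that $M$ does not change when $H$ is replaced by a general polarisation close to it (see \cite[section 4.C]{hl}). For a general polarisation and a primitive vector of positive rank with $v^2\ge-2$, the moduli space is non-empty and deformation equivalent to the Hilbert scheme of $\frac{v^2}2+1$ points on $S$ \cite[Theorem 8.1]{y}.
\end{proof}

\begin{prop}\label{stable}
Suppose that \eqref{disc} holds and let $N\in M$. Then $N|_C$ is stable and $h^0(N|_C)\ge h^0(N)\ge r+s$.
\end{prop}

\begin{proof}
The inequalities hold because $\chi(N)=r+s$ and, by stability, $h^0(N(-H))=h^2(N)=0$.

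Suppose that $N|_C$ has a quotient bundle $F$ of rank $q$, $0<q<r$, with $\deg F\le2n\mu q$. Let $Z$ be the kernel of $N\ra F$. By \eqref{curve},
$$\beta(Z)\ge\lambda(k-\mu q).$$
Since $N(-H)\subset Z\subset N$, the slopes of $Z$ lie in $[\mu-1,\mu]$. Let $A\subset Z$ be the part of the Harder--Narasimhan filtration with positive slopes and put $B=Z/A$. Then
$$x(A)\le\mu\rk A,\qquad-x(B)\le(1-\mu)\rk B,\qquad x(A)+x(B)=k-q.$$
So Lemma \ref{key} applies to $A$ and $B$, and
\begin{equation}\label{xA}
x(A)\le(1-\mu)\mu\rk A+\mu\bigl(k-q+(1-\mu)\rk B\bigr)=k-\mu q.
\end{equation}
As $\beta(Z)\le\beta(A)=\alpha(A)+\lambda x(A)$, we must have $\alpha(A)=0$ and $x(A)=k-\mu q$. Since $0<k-\mu q<k$, this contradicts Lemma \ref{key}(i).
\end{proof}

\section{A bound for the number of sections}\label{bound}

Let $\cA$ be the abelian category of complexes $Y$ in the derived category of $S$ whose only cohomology sheaves are $\cH^{-1}(Y)$, which is torsion-free with slopes $\le0$, and $\cH^0(Y)$, which has slopes $>0$ and may have torsion (see \cite[section 6]{br}). The function $x$ is non-negative on $\cA$. By Serre duality, \eqref{mukai} holds for every $Y\in\cA$ with $\Hom(Y,Y)=\CC$. We write $h^i(Y)=\dim\Hom(\cO_S,Y[i])$. For $Y\in\cA$ this vanishes unless $|i|\le1$, and
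$$h^{-1}(Y)=\dim\Hom(\cO_S[1],Y),\qquad h^1(Y)=\dim\Hom(Y,\cO_S[1]).$$

\begin{lem}\label{zero}
If $Y\in\cA$ and $x(Y)=0$, then $e(Y)\ge0$, with equality only if $Y$ is a direct sum of copies of $\cO_S[1]$. In particular $\cO_S[1]$ has no proper non-zero subobjects.
\end{lem}

\begin{proof}
Since $H$ is ample, $\cH^0(Y)$ has finite support. A stable factor of $\cH^{-1}(Y)$ has $D\cdot H=0$, so \eqref{mukai} gives $e\le0$, with equality only for the Mukai vector $(1,0,1)$, that is, for $\cO_S$. It remains to note that $\Ext^1(\cO_S,\cO_S)=0$.
\end{proof}

Call $X\in\cA$ \emph{admissible} if it has Mukai vector $(0,rH,s-s')$, if $h^{-1}(X)=0$, and if
\begin{equation}\label{triangle}
\alpha(Y)\le0\quad\mbox{and}\quad\beta(Y)\le\lambda k\quad\mbox{for every subobject }Y\subset X.
\end{equation}
Note that $\beta(X)=\lambda k$. Since $\lambda e=\kappa'\alpha+\kappa\beta$, these inequalities imply $e(Y)\le s-r$, with equality exactly when both are equalities. In that case we call $Y$ \emph{extremal}.

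\begin{prop}\label{polygon}
Suppose that $\frac{D^2}2+1\le nx^2$ for all $D\notin\ZZ H$, and let $X$ be admissible. Then $h^0(X)\le r+s$. If equality holds, then $X$ has an extremal subobject.
\end{prop}

\begin{proof}
We construct a filtration $0=X_0\subset\dots\subset X_l=X$ with quotients $F_i$. Given $X_{i-1}$, choose $X_i$ with $x(F_i)>0$ so that $\nu_i=e(F_i)/x(F_i)$ is maximal and, subject to this, $x(F_i)$ is minimal. This is possible since, on subobjects of $X$, the function $x$ takes finitely many values and the integer $e$ is bounded above. Once $x(X_l)=r$, we can take $X_l=X$ by Lemma \ref{zero}. The construction and \eqref{triangle} give
$$\kappa\ge\nu_1\ge\dots\ge\nu_l\ge-\kappa'.$$
A subobject of $F_i$ with $0<x<x(F_i)$ has $e/x<\nu_i$. A subobject with $x=0$ has $e=0$; this follows from \eqref{triangle} if $i=1$, and from the maximality of $\nu_{i-1}$ if $i>1$.

\medskip
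By Lemma \ref{zero}, the canonical maps give exact sequences in $\cA$
\begin{gather*}
0\ra\cO_S[1]^{\oplus h^{-1}(F_i)}\ra F_i\ra F_i'\ra0,\\
0\ra W_i\ra F_i'\ra\cO_S[1]^{\oplus h^1(F_i')}\ra0.
\end{gather*}
As $\Ext^1(\cO_S,\cO_S)=0$, we have $h^{-1}(F_i')=0$ and hence $h^{-1}(W_i)=0$. Every subobject of $W_i$ has the same $x$ and $e$ as its inverse image in $F_i$. So every non-zero subobject of $W_i$ has $x>0$. If a non-zero endomorphism of $W_i$ had a non-zero kernel, then its kernel and its image would both have $e/x<\nu_i$, which is impossible. Thus $\Hom(W_i,W_i)=\CC$.

Let $(a_i,D_i,b_i)$ be the Mukai vector of $W_i$, and write $x_i=x(F_i)$ and $e_i=e(F_i)=b_i-a_i$. By \eqref{mukai} and the hypothesis,
\begin{equation}\label{ab}
a_ib_i\le gx_i^2
\end{equation}
(if $D_i\in\ZZ H$, then $x_i\ge1$). Moreover
$$h^1(F_i)\le h^{-1}(F_i)+h^1(F_i')=a_i-\rk F_i.$$
Since $X$ has rank $0$, we obtain $h^1(X)\le\sum a_i$ and $\chi(X)=\sum e_i$. Hence
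$$h^0(X)\le\sum b_i=P+\sum m_i,\quad\mbox{where }P=\sum_{e_i>0}e_i,\ \ m_i=\min\{a_i,b_i\}.$$
The $\nu_i$ decrease, so $P=e(X_j)$ for some $j$. Thus $\Delta:=s-r-P$ is a non-negative integer, and $\Delta\ge1$ if $X$ has no extremal subobject. Note that $\sum_{e_i<0}|e_i|=s'-r-\Delta$.

\medskip
By \eqref{ab} we have $m_i\le x_i\varphi(|\nu_i|)$, where $\varphi(u)=\sqrt{\frac{u^2}4+g}-\frac u2$. Define $\varepsilon\ge0$ and $\gamma$ by
$$(r+\varepsilon)(s+\varepsilon)=gk^2,\qquad
\gamma=\frac{k\sqrt g-r-\varepsilon}{s-r}=\frac{r+\varepsilon}{r+\varepsilon+k\sqrt g},$$
and define $\varepsilon',\gamma'$ in the same way from $k',s'$. The function $\varphi$ is convex, with $\varphi(0)=\sqrt g$ and $\varphi(\kappa)=\frac{r+\varepsilon}k$. So $\varphi(u)\le\sqrt g-\gamma u$ on $[0,\kappa]$, and similarly $\varphi(u)\le\sqrt g-\gamma'u$ on $[0,\kappa']$. Summing, and using $\sum x_i=k+k'$, we get
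\begin{eqnarray*}
\sum m_i&\le&(k+k')\sqrt g-\gamma(s-r-\Delta)-\gamma'(s'-r-\Delta)\\
&=&2r+\varepsilon+\varepsilon'+(\gamma+\gamma')\Delta.
\end{eqnarray*}
Therefore
\begin{equation}\label{h0}
h^0(X)\le r+s+\varepsilon+\varepsilon'-(1-\gamma-\gamma')\Delta.
\end{equation}
Both assertions follow once we know that $\gamma+\varepsilon$ and $\gamma'+\varepsilon'$ are less than $\frac12$. By symmetry it is enough to treat the first. We use the inequality $\varepsilon(r+s)\le gk^2-rs=k^2+c$.

\medskip
Suppose that $g\ge6r^2$. Since $k^2+c\le k^2(r-1)$ and $r(r+s)>k^2n$, we have $\varepsilon\le\frac{r(r-1)}n<\frac16$. Then $k\sqrt g\ge\sqrt6\,r>2(r+\varepsilon)$, so $\gamma<\frac13$.

Suppose that $r=2$. If $g$ is even, then $\varepsilon=0$ and $\gamma<\frac12$. If $g\ge13$ is odd, then $\varepsilon\le\frac18$ and $\gamma\le\frac{17}{17+8\sqrt{13}}<\frac38$. Finally let $g=11$, so that $|e_i|\le3x_i$. Then $a_ib_i\ne11$ if $D_i=H$ and $a_ib_i\ne41$ if $D_i=2H$, both numbers being prime. So we may replace $g$ by $10$ from \eqref{ab} onwards, which again gives $\varepsilon=0$ and $\gamma<\frac12$.
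\end{proof}

We shall apply this to two kinds of object.

\begin{prop}\label{bundle}
Suppose that \eqref{disc} holds and let $E$ be a semistable bundle of rank $r$ and degree $2kn$ on $C$. Then $E$ is admissible. If it has an extremal subobject, then $E\cong N|_C$ for some $N\in M$.
\end{prop}

\begin{proof}
A subobject of $E$ in $\cA$ is a sheaf $Y$ with positive slopes, together with a map $Y\ra E$ whose kernel $Z=\cH^{-1}(E/Y)$ is torsion-free with slopes $\le0$. Since $\beta=\alpha+\lambda x$, it is enough to prove that $\alpha(Y)\le0$ when $x(Y)\le k$, and that $\beta(Y)\le\lambda k$ when $x(Y)\ge k$.

\medskip
Suppose that $x(Y)\le k$. Let $Y_1\subset Y$ be the part of the Harder--Narasimhan filtration made up of the torsion subsheaf $T$ and the factors of slope $>\mu$. Lemma \ref{key}(i) gives $\alpha(Y/Y_1)\le0$. The sheaf $T$ injects into $E$. Let $\tau$ and $q$ be the ranks on $C$ of $T$ and of the image of $Y_1$. Then $q\le\tau+\rk Y_1$, so
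$$x(Y_1)\ge\tau+\mu\rk Y_1\ge\mu q,$$
and $x(Y_1)=\mu q$ only if $Y_1=0$. Put $Z_1=Z\cap Y_1$. The equation of $C$ defines a map $Y_1(-H)\ra Z_1$ which is generically an isomorphism. Hence the slopes of $Z_1$ lie in $[\mu-1,0]$. Also $-x(Z_1)=q-x(Y_1)\le(1-\mu)q\le k'$. By Lemma \ref{key}(ii), \eqref{curve} and the semistability of $E$, we get $\beta(Y_1)\le\mu\lambda q$. So
$$\alpha(Y_1)\le\lambda\bigl(\mu q-x(Y_1)\bigr)\le0.$$
Thus $\alpha(Y)\le0$, with equality only if $Y=0$ or $Y\in M$.

\medskip
Suppose that $x(Y)\ge k$. Let $Z_2\subset Z$ be the part of the Harder--Narasimhan filtration with slopes $\ge\mu-1$. We have $-x(Z_2)\le-x(Z)\le x(E/Y)\le k'$, so $\beta(Z_2)\le0$. The sheaf $Z/Z_2$ is torsion-free with slopes $<\mu-1$. Hence the torsion subsheaf $T'$ of $Y/Z_2$ injects into $E$; let $\tau'$ be its rank on $C$, and put $G=(Y/Z_2)/T'$. The equation of $C$ embeds $G(-H)$ in $Z/Z_2$, so the slopes of $G$ lie in $(0,\mu)$. Now
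$$x(G)\le\mu\rk G,\qquad-x(Z/Z_2)\ge(1-\mu)\rk G,$$
while $x(G)-x(Z/Z_2)\le r-\tau'$. It follows that $x(G)\le\mu(r-\tau')\le k$. By Lemma \ref{key}(i) and \eqref{curve},
$$\beta(Y)=\beta(Z_2)+\beta(T')+\beta(G)\le\mu\lambda\tau'+\mu\lambda(r-\tau')=\lambda k.$$

\medskip
Finally let $Y$ be extremal. Then $x(Y)=k$ and $\alpha(Y)=0$, so $Y\in M$. Let $q$ be the rank on $C$ of its image in $E$. Since $Y(-H)\subset Z$ and $-x(Z)=q-k\le k'$, Lemma \ref{key}(ii) applies to $Z$. It gives $\lambda k=\beta(Y)\le\mu\lambda q$, so $q=r$. Thus $Y|_C\ra E$ is an injective map between bundles of the same rank and degree, hence an isomorphism.
\end{proof}

\begin{prop}\label{ext}
Suppose that \eqref{disc} holds and let $N,N'\in M$.
\begin{itemize}
\item[(i)] $\Ext^1(N,N'(-H))=0$.
\item[(ii)] If $\zeta\in\Ext^2(N,N(-H))$ induces the zero map from $H^0(N)$ to $H^2(N(-H))$, then $\zeta=0$.
\end{itemize}
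\end{prop}

\begin{proof}
Both $N$ and $N'(-H)[1]$ belong to $\cA$. A subobject $A$ of $N$ is a sheaf with positive slopes and $x(A)\le k$. It is an extension of a subsheaf of $N$ by a torsion-free sheaf with slopes $\le0$. So $A$ satisfies the hypotheses of Lemma \ref{key}(i). A quotient of $N'(-H)[1]$ has the form $B[1]$, where $B$ is torsion-free with slopes $\le0$ and $-x(B)\le k'$. The cokernel of $N'(-H)\ra B$ has positive slopes, so $B$ has no slope-stable quotient of slope $<\mu-1$. So $B$ satisfies the hypotheses of Lemma \ref{key}(ii). Consequently
\begin{equation}\label{AB}
\alpha(A)\le0,\qquad\beta(A)\le\lambda k,\qquad\beta(B)\le0,
\end{equation}
and $\beta(A)=\lambda k$ only if $A=N$.

\medskip
(i) Let $A$ and $B[1]$ be the kernel and cokernel of a map $N\ra N'(-H)[1]$. Then $\beta(A)+\beta(B)=\beta(N)+\beta(N'(-H))=\lambda k$. So $A=N$ and the map is zero.

\medskip
(ii) The class $\zeta$ defines an exact sequence in $\cA$
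\begin{equation}\label{X}
0\ra N(-H)[1]\ra X\ra N\ra0.
\end{equation}
We have $h^{-1}(X)=h^0(N(-H))=0$, and the hypothesis gives $h^0(X)\ge h^0(N)\ge r+s$. Let $Y\subset X$ be a subobject, $A$ its image in $N$ and $I=Y\cap N(-H)[1]$. Write $N(-H)[1]/I=B[1]$. Then $\beta(I)=\beta(B)\le0$, and so $\alpha(I)\le-\lambda x(I)\le0$. Together with \eqref{AB} this shows that $X$ is admissible.

By Proposition \ref{polygon} we can take $Y$ to be extremal. Then $A=N$ and $x(I)=e(I)=0$. By Lemma \ref{zero} and the vanishing of $h^{-1}(X)$, we have $I=0$. So $Y$ splits \eqref{X} and $\zeta=0$.
\end{proof}

\section{Proof of theorems}\label{proofs}

\begin{theorem}\label{main}
Suppose that \eqref{genus} and \eqref{disc} hold. Then every bundle in $\BN$ is stable, has determinant $K_C^k$ and has $h^0=r+s$. Moreover restriction to $C$ is an isomorphism $M\cong\BN$. In particular $\BN$ is a projective hyperk\"ahler manifold of dimension $v^2+2$ (a reduced point if $v^2=-2$).
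\end{theorem}

\begin{proof}
By Corollary \ref{moduli} and Proposition \ref{stable}, restriction defines a morphism $\psi$ from $M$ to the moduli space of stable bundles on $C$, with values in $\BN$. By Propositions \ref{polygon} and \ref{bundle}, every $E\in\BN$ has $h^0(E)=r+s$ and is of the form $N|_C$ with $N\in M$. This proves the first statement.

\medskip
By Proposition \ref{ext}(i), any isomorphism $N|_C\cong N'|_C$ lifts to a non-zero map $N\ra N'$. So $\psi$ is injective. For $E=N|_C$, the same vanishing gives an exact sequence
$$0\ra H^1(S,\End N)\ra H^1(C,\End E)\stackrel\partial\longrightarrow H^2(S,(\End N)(-H)),$$
whose first map is $d\psi$. Since $M$ is projective, $\psi$ is a closed embedding.

\medskip
It remains to compare the scheme structures. As $h^0(E)=r+s$, the tangent space to $\BN$ at $E$ consists of the classes $\xi\in H^1(C,\End E)$ which induce the zero map $H^0(E)\ra H^1(E)$. For such a $\xi$ and any $u\in H^0(N)$, the class $\partial\xi\cup u$ is the image of $\xi\cup u|_C=0$ in $H^2(N(-H))$. So $\partial\xi=0$ by Proposition \ref{ext}(ii). The tangent space therefore has dimension at most $\dim M$, and $\BN$ is smooth and equal to $\psi(M)$.
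\end{proof}

\begin{rem}
If $\Pic(S)=\ZZ H$, condition \eqref{disc} is empty. Apart from the numerical ranges, this case of the theorem is contained in \cite{f1,f3,clw}.
\end{rem}

For $v^2\le0$, condition \eqref{disc} can be checked on the curve.

\begin{lem}\label{general}
Suppose that $g\ge11$ and $C$ is Brill--Noether general, or that $g\equiv3\bmod4$ and $\Cl(C)=\frac{g-1}2$. Then
$$(D\cdot H)^2-D^2H^2>2H^2\quad\mbox{for all }D\notin\ZZ H.$$
\end{lem}

\begin{proof}
Suppose that the inequality fails for some $D\notin\ZZ H$, so that $D^2\ge2nx^2-2$. It then also fails for $\pm D+jH$, so we may assume that $0\le x\le\frac12$. If $x=0$, then $D^2=-2$ by the Hodge index theorem, which is impossible as $H$ is ample. So $x>0$, and
$$a:=\chi(D)\ge nx^2+1,\qquad b:=\chi(H-D)\ge n(1-x)^2+1.$$
We have $b\ge a\ge2$ and $a+b\ge\frac n2+2$. Neither $-D$ nor $D-H$ is effective, so $L=D|_C$ has $h^0(L)\ge a$ and $h^1(L)\ge b$.

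If $g\equiv3\bmod4$, then $a+b>\frac n2+2$, since equality would force $a=\frac n4+1$. So $\Cl(C)\le g+1-a-b<\frac{g-1}2$, a contradiction.

Now let $n\ge10$. If $a\ge3$, then $ab\ge3\left(\frac n2-1\right)>g$. If $a=2$, then $x\le1/\sqrt n$, and
$$ab-g\ge2(\sqrt n-1)^2+1-n=(\sqrt n-1)(\sqrt n-3)>0.$$
In either case $C$ is not Brill--Noether general.
\end{proof}

\begin{theorem}\label{program}
Suppose that $k=1$, that $r$ divides $g-1$ and that \eqref{genus} holds; for example, let $r=2$ and let $g\ge11$ be odd. If $C$ is Brill--Noether general, then $\BN$ is a smooth K3 surface, and $S$ can be reconstructed from $C$ as a twisted Fourier--Mukai partner of $\BN$. For $g\equiv3\bmod4$ it is enough that $\Cl(C)=\frac{g-1}2$.
\end{theorem}

\begin{proof}
Here $v^2=0$, so \eqref{disc} holds by Lemma \ref{general}. By Theorem \ref{main}, $\BN\cong M$ is a K3 surface. The rest of the argument is that of \cite{m2,abs,f1}.

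There is a universal bundle $\cU$ on $S\times M$, twisted by a Brauer class on $M$, and it induces an equivalence between the derived category of $S$ and the twisted derived category of $M$ (see \cite{m1,ca}). Hence the twisted bundles $\cU_p$ on $M$, for $p\in S$, are simple and pairwise non-isomorphic, and the Kodaira--Spencer maps $T_pS\ra\Ext^1(\cU_p,\cU_p)$ are bijective. So $S$ is an open subspace of the moduli space of simple twisted bundles on $M$.

The restriction of $\cU$ to $C\times M$ is the twisted universal bundle on $C\times\BN$. Up to a twisted line bundle on $\BN$, this depends only on $C$. Thus $S$ is the minimal model of the unique irreducible component of the moduli space of simple twisted bundles on $\BN$ which contains the $\cU_p$ for $p\in C$.
\end{proof}

We turn to the examples, in which $S$ contains a line.

\begin{theorem}\label{example}
Suppose that $k=1$, $r\ge4$, $g\ge2r^3$ and $g\equiv2\bmod r$. There is a K3 surface $S\subset\PP^g$ of Picard number $2$ such that, for every smooth hyperplane section $C$, all bundles in $\BN$ have $h^0=r+s$, and the stable ones with determinant $K_C$ form a non-empty locus which is not a hyperk\"ahler manifold. For $r\ge6$ this locus has components of different dimensions.
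\end{theorem}

\begin{proof}
We have $rs=n-1$, $c=1$ and $v^2=2$. By \cite[Theorem 1.1]{k} there is a smooth K3 surface $S\subset\PP^g$ of degree $2n$ which contains a line $\ell$ and has $\Pic(S)=\ZZ H\oplus\ZZ\ell$. For $D=jH+m\ell$ we have
\begin{equation}\label{line}
x=j+\frac m{2n},\qquad\frac{D^2}2=nx^2-m^2\left(1+\frac1{4n}\right).
\end{equation}
So Proposition \ref{polygon} applies, and \eqref{disc2} fails only for $m=\pm1$. If $0<x\le1-\frac1r$, then $\frac{|m|}{2n}\ge\frac xr$, so $m^2\ge nx^2$ and $D^2<0$. By \eqref{mukai},
\begin{equation}\label{small}
e(G)<0\quad\mbox{if $G$ is slope-stable and }0<x(G)\le1-\frac1r.
\end{equation}

The vector $v_0=(r,H-\ell,s)$ has square $-2$, and its degree $2n-1$ is prime to $r$. So there is a unique slope-stable sheaf $N_0$ with Mukai vector $v_0$, and it is locally free (see \cite{m1} and \cite[Theorem 8.1]{y}).

\medskip
\emph{Step 1: Lemma \ref{key} holds on $S$, except for $G=N_0$ in part} (i). We need only consider stable factors with $m=\pm1$. In (i), these have $D=\ell$, which is covered by \eqref{small}, or $D=H-\ell$. In the second case $\rho\ge r$ and $\rho t\le rs$. So either the factor is $N_0$, or $e\le s-r-1$ and $\alpha\le-1+\frac{s-r}{2n}<0$. If $N_0$ is a stable factor of $G\ne N_0$, then there is exactly one other factor and it has $x=\frac1{2n}$. Then $x(G)=1$, and $\alpha(G)=e(G)-(s-r)<0$ by \eqref{small}.

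In (ii), let the factor have Mukai vector $(\rho,-jH-m\ell,t)$ and put $y=j+\frac m{2n}$. Then $0<y\le k'$ and $k'\rho\ge ry$. As in the proof of the lemma, it is enough to show that
$$\frac ty\le\frac{s'}{k'}=\frac{nk'}r-\frac1{rk'}.$$
By \eqref{mukai} and \eqref{line} we have $\frac ty\le\frac{ny}\rho$. If $\rho>r$, this is at most $\frac{nk'}{r+1}$, which suffices. If $\rho\le r$, we note that $k'\rho-ry$ is non-negative and differs from an integer by $\frac r{2n}$, so it is at least $\frac r{2n}$. Hence $\frac{ny}\rho\le\frac{nk'}r-\frac1{2r}$, which suffices since $k'\ge2$.

\medskip
\emph{Step 2: every $E\in\BN$ has $h^0(E)=r+s$.} In this step only, replace $s,s'$ by $s+\frac1r$, $s'+\frac1r$ in the definitions of $\kappa,\kappa',\varepsilon,\varepsilon',\gamma,\gamma'$. Then \eqref{curve} remains true, and the inequalities of Lemma \ref{key} hold without exception, because now $\alpha(N_0)<-\frac1r+\frac1{2r}$. So the proof of Proposition \ref{bundle} gives \eqref{triangle} for $E$. The derivation of \eqref{h0} does not use the integrality of $s$. The numbers $\varepsilon,\varepsilon',\gamma,\gamma'$ have decreased but are still non-negative, and $\Delta\ge0$. Hence $h^0(E)<r+s+\frac1r+\frac13$.

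\medskip
\emph{Step 3: a component of dimension $4$.} By Step 1, Corollary \ref{moduli} holds, so $M$ is a hyperk\"ahler fourfold. If $N\in M$ contains $N_0$, then $N/N_0$ is a pure sheaf with $c_1=\ell$ and $\chi=0$, so it is $\cO_\ell(-1)$. Such $N$ are parametrised by an open subset of $\PP(\Ext^1(\cO_\ell(-1),N_0))$. As $M$ is not unirational, the general $N\in M$ does not contain $N_0$. Nor is $N_0$ a subobject of such an $N$ in $\cA$, since its image would have $x\ge1-\frac1{2n}$ and hence rank $r$.

The proofs of Propositions \ref{stable} and \ref{ext} use Lemma \ref{key}(i) only for subsheaves and subobjects of $N$. They are therefore valid for general $N$. As in the proof of Theorem \ref{main}, it follows that $N|_C$ is stable and that, near this point, $\BN$ is smooth of dimension $4$ and consists of bundles with determinant $K_C$.

\medskip
\emph{Step 4: a family of dimension $r-1$.} Let $p=C\cap\ell$ and $E_0=N_0|_C$. Each line in the fibre of $E_0(p)$ at $p$ defines a bundle $E$ with $E_0\subset E\subset E_0(p)$. We have $\det E=K_C$ and $h^0(E)\ge h^0(N_0)\ge r+s$.

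Suppose that $E$ has a quotient bundle $F$ of rank $q$, $0<q<r$, with $\deg F\le\frac{2nq}r$. The kernel $Z$ of $N_0\ra F$ then satisfies
$$e(Z)\ge s-r+qn\left(1-\frac2r\right).$$
Define $A\subset Z$ and $B=Z/A$ as in Proposition \ref{stable}, and let $\mu_0=\frac1r\left(1-\frac1{2n}\right)$ be the slope of $N_0$. The calculation \eqref{xA}, with $\mu_0$ and $r\mu_0$ in place of $\mu$ and $k$, gives $x(A)\le\mu_0(r-q)$ and hence $-x(B)\le(1-\mu_0)q$. By \eqref{small}, $e(A)\le0$. Each stable factor of $B$ has slope in $[\mu_0-1,0]$, and $e\le\frac{nx^2}\rho$ by \eqref{mukai}. Therefore
$$e(Z)\le e(B)\le n(1-\mu_0)^2q\le qn\left(1-\frac2r\right)+\frac{(r-1)n}{r^2}+1.$$
The two estimates give $\frac n{r^2}\le r+1+\frac1r$, contradicting $g\ge2r^3$. So $E$ is stable.

We obtain a family $\cE$ on $C\times\PP^{r-1}$ and a morphism $f:\PP^{r-1}\ra\BN$. If $f$ were constant, we should have $\cE\cong E\boxtimes\cO(a)$ for some $a$. This is impossible, since $\cE$ is trivial on $\{p'\}\times\PP^{r-1}$ for $p'\ne p$ and has a quotient $\cO(-1)$ on $\{p\}\times\PP^{r-1}$. So $f$ is finite.

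\medskip
If the locus in the statement were a hyperk\"ahler manifold, it would have dimension $4$ by Step 3. Its symplectic form would pull back to zero on $\PP^{r-1}$, so the image of $f$ would be isotropic of dimension $r-1\ge3$. This is a contradiction. For $r\ge6$ the image of $f$ lies in a component of dimension at least $5$.
\end{proof}

\section{Open Questions}\label{oq}

The lattice in Theorem \ref{example} has discriminant $2H^2+1$ in absolute value, whereas \eqref{disc} asks for more than $4H^2$ in that case. We have not determined exactly which of the finitely many excluded divisors must be removed.

\begin{ques}
Which Picard lattices violating \eqref{disc} still give an isomorphism between $M$ and the locus of bundles in $\BN$ with determinant $K_C^k$?
\end{ques}

Ampleness of $C$ is used in Lemmas \ref{zero} and \ref{general}.

\begin{ques}
Let $C\subset S$ be a Brill--Noether general curve of odd genus $g\ge11$ which is not ample, and let $r=2$. Is $\BN$ a K3 surface with rational double points?
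\end{ques}

When $g-1$ is prime, the vectors used in \cite{f2} have $r$ and $k$ not coprime, and Lemma \ref{key} does not cover them.

\begin{ques}
Does the reconstruction of \cite{f2} extend to all ample Brill--Noether general curves?
\end{ques}

\end{document}
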